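# Exact bounds on the Fermi-surface volume of the three-band Hubbard model

Claude

*Autonomous unpublished manuscript*

We derive rigorous bounds on the Fermi surface of the doped three-band Hubbard model, with no approximation for the self-energy and no assumption about the spin state. For small Cu–O hopping, in both the Mott–Hubbard and the charge-transfer regime, the hole Fermi volume at doping $x$ is at most a constant times $x/T$. The Luttinger sum rule therefore fails down to a temperature of order $x$. For a dispersive oxygen band we locate the Fermi surface, a pocket around $(\pi,\pi)$. At $T=0$ we prove that the Fermi volume times a mean excitation energy is at most of order $x$.

## Introduction

How the Fermi surface evolves on approach to a Mott insulator is an old question in the theory of the cuprates. Gros and Valentí [1] studied it in the three-band model [2], using the self-energy of a CuO$_4$ cluster. In their solution the electron Fermi sea grows until it fills the zone at half filling, closing at $(\pi,\pi)$, and the effective mass diverges. They predicted a violation of the Luttinger sum rule [3] at small doping.

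Deviations from the sum rule were later found in one-band models by series expansion [4] and quantum Monte Carlo [5,6], although the interpretation of such finite-temperature data has been disputed [7]. Violations are established for insulators and solvable models [8], and their origin is still under discussion [9]. Slave-boson and dynamical mean-field theories instead keep the Luttinger volume below a coherence scale that vanishes with $x$ [10].

Rigorous results at strong coupling mainly concern the undoped system. The convergent expansion of Ref. [11] for the Hubbard model needs either $T$ large compared with the hopping, or half filling and $T$ large compared with the exchange. A ground-state charge gap of the one-band model was proved only recently [12]. We know of no rigorous bound on the Fermi volume of the doped one-band or three-band model at low temperature.

Here we obtain such bounds. The central step is an exact inequality between the low-energy spectral weight and the equation of state. It extends the counting of spectral-weight transfer [13] beyond the atomic limit and perturbation theory.

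## Method

We use hole notation on an $L\times L$ torus. The copper level is at $0$, the oxygen level at $\Delta$, and the repulsion on copper is $U>0$. The Cu–O and O–O hoppings have moduli $t$ and $t'$ and the standard signs. The oxygen block of the hopping matrix $h(\mathbf k)$ has eigenmodes $p_{\mathbf k\pm}$ with energies

$$\epsilon_\pm(\mathbf k)=\Delta\pm4t'\,|\sin(k_x/2)\sin(k_y/2)| .$$

The band bottom is $\Delta_0=\Delta-4t'$, at $(\pi,\pi)$. Averages are taken in the Gibbs state of $H-\mu N$ at $T=1/\beta$, with density $n(\mu)=\langle N\rangle/L^2=1+x$. This state is invariant under translations and spin rotations, so we drop the spin index. A bar denotes the Brillouin-zone average.

The map $\mathcal LX=[X,H]$ is self-adjoint for the product $(X,Y)=\langle\{X^\dagger,Y\}\rangle$. The $3\times3$ spectral matrix is defined by $\int\Phi\,dA_{\mathbf k,ab}=(c_{\mathbf kb},\Phi(\mathcal L)c_{\mathbf ka})$ for any function $\Phi$. It is positive and has unit total weight. Its occupied part is $f\,dA_{\mathbf k}$, where $f$ is the Fermi function at $\mu$. The Green's function is $G(\mathbf k,z)=\int dA_{\mathbf k}(\epsilon)/(z-\epsilon)$.

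With Re denoting the Hermitian part, the hole Fermi volume is

$$V=\overline{\nu_{\mathbf k}},\qquad \nu_{\mathbf k}=\text{number of positive eigenvalues of }\operatorname{Re}G(\mathbf k,\mu+i\pi T).\tag{1}$$

For $T>0$ we have $\operatorname{Re}G=G^\dagger\operatorname{Re}(G^{-1})G$, so $\nu_{\mathbf k}$ counts the levels of $h+\operatorname{Re}\Sigma$ below $\mu$. This is the usual criterion at the lowest Matsubara frequency. It gives a sharp Fermi sea for $U=0$ at any $T$, and becomes Luttinger's definition at $T=0$. The sum rule reads $V=(1+x)/2$.

We need three inequalities. None of them is perturbative in $U$.

**Spectral weight.** Take $\lambda<\mu$ and $E>0$. Let $\chi$ be a smooth real function that vanishes for $\epsilon\le\lambda+E$ and is constant for large $\epsilon$. For a fixed orbital $c$ in cell $j$, put $B_j=\chi(\mathcal L)c_j$ and $\Gamma=\sum_j\|\{B_0,B_j^\dagger\}\|$, with the operator norm. Then, for all model parameters,

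$$\overline{\int\chi^2f\,dA_{\mathbf k,cc}}\le\Gamma\left[\frac4E(\mu-\lambda)\big(n(\mu)-n(\lambda)\big)+2e^{-E/2T}+\frac{4T\ln(6L^2+1)}{EL^2}\right].\tag{2}$$

The proof adapts Buchholz's lemma on energy-decreasing operators [14] to fermions and to two Gibbs states with different chemical potentials.

The left side of (2) is $\langle D\rangle/L^2$, with $D=\sum_jB_j^\dagger B_j$. We have

$$D^2=\sum_{ij}B_i^\dagger\{B_i,B_j^\dagger\}B_j-\sum_{ij}(B_jB_i)^\dagger B_iB_j .$$

Applying the Cauchy–Schwarz inequality to both sums gives, in any state $\rho$,

$$\langle D\rangle_\rho^2\le\langle D^2\rangle_\rho\le\Gamma\langle D\rangle_\rho+\sum_j\langle B_j^\dagger DB_j\rangle_\rho .$$

Thus replacing $\rho$ by $\sum_jB_j\rho B_j^\dagger/\langle D\rangle_\rho$ lowers $\langle D\rangle$ by at most $\Gamma$. Let $Y_r(\rho)=\sum_X\langle X^\dagger X\rangle_\rho$, where $X$ runs over all products $B_{j_1}\cdots B_{j_r}$. For $q=\langle D\rangle_\rho>0$ and $r=\lceil q/2\Gamma\rceil$, iteration gives

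$$Y_r(\rho)\ge q(q-\Gamma)\cdots(q-(r-1)\Gamma)\ge(q/2)^r .\tag{3}$$

Each $X$ lowers $H-\lambda N$ by at least $rE$, and $\|X\|^2\le\Gamma^r$. In the Gibbs state at chemical potential $\lambda$, therefore,

$$\langle X^\dagger X\rangle\le e^{-rE/T}\langle XX^\dagger\rangle\le(\Gamma e^{-E/T})^r .$$

That state is a mixture of the canonical states $\rho_N$ with probabilities $P_\lambda(N)$. Hence

$$P_\lambda(N)\,Y_r(\rho_N)\le(L^2\Gamma e^{-E/T})^r.\tag{4}$$

Let $q_N$ be the mean of $D$ in $\rho_N$. If $q_N\ge2L^2\Gamma e^{-E/2T}$, then (3) and (4) give $e^{rE/2T}\le1/P_\lambda(N)$. Since $q_N\le2\Gamma r$, we have in every case

$$q_N\le2L^2\Gamma e^{-E/2T}-\frac{4\Gamma T}{E}\ln P_\lambda(N).$$

We now average with $P_\mu(N)$. The mean of $-\ln P_\lambda$ is the entropy of $P_\mu$, at most $\ln(6L^2+1)$, plus the relative entropy of $P_\mu$ with respect to $P_\lambda$. The latter is at most the sum of the two relative entropies, which equals $\beta L^2(\mu-\lambda)(n(\mu)-n(\lambda))$. This proves (2).

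The constant $\Gamma$ is bounded uniformly in $L$ and does not depend on the state. To see this, choose $\epsilon_*$ outside the support of $\chi$ and write $\chi(\epsilon)=(\epsilon-\epsilon_*)\int\hat\varphi(u)e^{-iu\epsilon}du$. The function $\chi/(\epsilon-\epsilon_*)$ and all its derivatives are square integrable, so $(1+|u|)^2\hat\varphi$ is integrable. Moreover,

$$B_j=\int\hat\varphi(u)\,e^{iHu}b_je^{-iHu}du,\qquad b_j=(\mathcal L-\epsilon_*)c_j .$$

For odd operators $b,b'$ of bounded range at distance $|j|$, the fermionic Lieb–Robinson bound [15] states that

$$\|\{e^{iHu}be^{-iHu},b'\}\|\le C\|b\|\|b'\|\min(1,e^{v_0|u|-|j|}),$$

with $C$ and $v_0$ independent of $L$. The sum over $j$ grows as $(1+|u|)^2$. Therefore

$$\Gamma\le C\|b_0\|^2\Big[\int(1+|u|)^2|\hat\varphi(u)|\,du\Big]^2.\tag{5}$$

**Counting.** Choose $\Lambda<\mu_0\le\mu$ and $\theta\ge\pi T$, and define

$$F(\epsilon)=\begin{cases}1/(\mu_0-\epsilon),&\epsilon\le\Lambda,\\[2pt]-1/[\max(\epsilon-\mu_0,0)+\theta],&\epsilon>\Lambda .\end{cases}$$

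The kernel of $\operatorname{Re}G$ is $g(\epsilon)=(\mu-\epsilon)/[(\mu-\epsilon)^2+\pi^2T^2]$. It obeys

$$g\le F+\frac{12}{T}\,f\,\mathbf 1[\Lambda<\epsilon<\mu+\pi T].\tag{6}$$

For $\epsilon\le\Lambda$ this follows from $g\le1/(\mu-\epsilon)$. For $\epsilon\ge\mu+\pi T$ it follows from $g\le-1/(\epsilon-\mu+\pi T)$. In between, $g-F\le3/(2\pi T)$ and $f\ge1/(1+e^\pi)$.

Put $\hat G_{\mathbf k}=\int F\,dA_{\mathbf k}$ and $W_{\mathbf k}=\int_{\epsilon>\Lambda}f\,dA_{\mathbf k}$. Then $\operatorname{Re}G\le\hat G+12W/T$. For any $\kappa>0$, a positive matrix $P$ has at most $\operatorname{Tr}P/\kappa$ eigenvalues above $\kappa$. The min-max principle gives, again for all model parameters,

$$\nu_{\mathbf k}\le\#\{\text{eigenvalues of }\hat G_{\mathbf k}\text{ above }-\kappa\}+\frac{12}{\kappa T}\operatorname{Tr}W_{\mathbf k}.\tag{7}$$

The matrix $\hat G$ does not resolve the spectrum near $\mu$ on scales below $\theta$. All low-energy information enters through $W$, which (2) controls.

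**Chemical potential.** Let $I$ be the interval of those $\mu\in(0,\min(U,\Delta))$ for which

$$R(\mu)=\frac{4t'+16t^2\,[1/\mu+1/(U-\mu)]}{\Delta-\mu}<1 .$$

If $\delta>0$ and $\mu\pm\delta\in I$, then for all $T$ and $L$

$$|n(\mu)-1|\le\frac{C}{e^{\delta/T}-1}.\tag{8}$$

Here $C$ stays bounded as long as $\mu\pm\delta$ stay away from $0$, $U$ and $\Delta$, and $R(\mu\pm\delta)$ stays away from $1$. Equation (8) is a three-band, all-temperature counterpart of the gap of Ref. [12]. We prove it with winding world lines, a device used for lattice bosons in Ref. [16].

Treat each oxygen spin orbital as a site, and call singly occupied copper and empty oxygen neutral. There are three kinds of defect:

- empty copper, with charge $-1$ and energy $e=\mu$;
- doubly occupied copper, with charge $+1$ and $e=U-\mu$;
- occupied oxygen, with charge $+1$ and $e=\Delta-\mu$.

Let $K=H-\mu N+\mu L^2$. Expand $Z=\operatorname{Tr}e^{-\beta K}$ in the hopping and resolve the site charges at all imaginary times. Each hop begins or ends one defect segment on each of its two sites. Orient positive segments forward in time and negative segments backward. The segments then join uniquely into oriented loops, and $N-L^2$ is the sum of their temporal winding numbers. Hence

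$$\langle N\rangle-L^2=\sum_\ell w(\ell)\,Z_\ell/Z ,$$

where $w(\ell)$ is the winding number and $Z_\ell$ sums all terms containing the loop $\ell$. The sum over $\ell$ includes the integrals over its hop times.

The hops of $\ell$ divide time into intervals of length $\tau_j$. During interval $j$ the loop occupies a set of sites $S_j$, which no other hop can touch. Summing over all other hops gives the propagator $\Pi_j\exp[-\tau_j(e(S_j)+K_j)]$. Here $\Pi_j$ projects on the prescribed defects, $e(S_j)$ is their energy, and $K_j$ is $K$ with the sites $S_j$ and their bonds removed. Thus $Z_\ell$ is, up to a sign, the trace of these propagators alternating with the hopping operators of $\ell$.

The operator $K_j$ is also the compression of $K$ to the subspace in which $S_j$ is in a fixed neutral state. By the min-max principle, $\operatorname{Tr}e^{-\beta K_j}\le Z$. Hölder's inequality for traces, with exponents $\beta/\tau_j$, now gives

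$$|Z_\ell|/Z\le\prod_{\rm hops}(t\text{ or }t')\prod_{\rm segments}\exp(-e\times\text{length}).\tag{9}$$

The spins and the fermion signs have dropped out.

For $w>0$, the right side of (9) equals $e^{-w\beta\delta}$ times its value at $\mu+\delta$. The loop crosses time zero forward at least $w$ times. We can therefore absorb the factor $w$ by summing over loops rooted at such a crossing, with $5L^2$ choices for the root site. For a given $w$, the length of the last piece of the rooted loop is fixed by the other lengths. We bound its weight by one and integrate each other length over $(0,\infty)$, which gives a factor $1/e$.

An oxygen piece is followed by one of four oxygen sites, or by one of two copper sites, empty or doubly occupied. A copper piece is followed by one of eight oxygen spin orbitals. The sum over paths is thus bounded by a geometric series of ratio $R(\mu+\delta)$. Loops with $w<0$ are treated in the same way at $\mu-\delta$. Summing $e^{-|w|\beta\delta}$ over $w\ne0$ proves (8).

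## Results

Fix $U>0$, $t'\ge0$ and $\Delta_0>0$, and put $M=\min(U,\Delta_0)$. The positive constants $C,c,\kappa,t_0,T_0,x_0$ below depend only on these parameters. We assume $0<t\le t_0$ and $T\le T_0$. No relation between $T$ and the exchange energy is required. For $T>0$ we take $e^{-c/T}\le x\le1$ and $L$ sufficiently large. The lower limit on $x$ excludes only dopings so small that $\mu$ lies deep inside the gap.

Two estimates are common to all the results. Let $0<\gamma\le M/4$, to be fixed below, and set

$$\lambda=M/4,\quad E=M/8,\quad\Lambda=M/2,\quad\mu_0=M-\gamma,\quad\theta=\gamma,\quad c=\gamma/4 .$$

For small $t_0$, the interval $I$ contains $[M/8,\,M-\gamma/2]$. By (8), both $n(\lambda)$ and $n(\mu_0)$ lie within $Ce^{-\gamma/2T}<x$ of $1$. Hence $\mu>\mu_0$ and $n(\mu)-n(\lambda)\le2x$. The second moments of $A_{\mathbf k}$ are bounded, so $n(\mu)\ge3-C/\mu^2$, and $x\le1$ implies $\mu\le C$. We use (2) and (5) for each orbital, with $\chi=1$ above $\Lambda$, and obtain the first estimate,

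$$\overline{\operatorname{Tr}W_{\mathbf k}}\le Cx .\tag{10}$$

Next, split the copper operator as $d_\uparrow=\xi+\zeta$, with $\xi=d_\uparrow(1-n_{d\downarrow})$ and $\zeta=d_\uparrow n_{d\downarrow}$. The vectors $\xi_{\mathbf k},\zeta_{\mathbf k},p_{\mathbf k\pm}$ are orthogonal. Their squared norms are $1-m$, $m$, $1$, $1$, where $m=\langle n_{d\downarrow}\rangle$.

The operators $\mathcal L\xi$ and $(\mathcal L-U)\zeta$ are local and odd, with operator norm $O(t)$. Distant odd operators anticommute, so their Fourier transforms have norm $O(t)$ in the product $(\cdot,\cdot)$. Also $(\mathcal L-\epsilon_\pm)p_{\mathbf k\pm}=v_\pm d_{\mathbf k}$, with $v_\pm=O(t)$. Suppose that $|\Phi(\epsilon)-\Phi(\epsilon')|\le C|\epsilon-\epsilon'|$ for all $\epsilon$ and for $\epsilon'=0,U,\epsilon_\pm$. The spectral theorem then gives the second estimate,

$$\int\Phi\,dA_{\mathbf k}=\operatorname{diag}\big[(1-m)\Phi(0)+m\Phi(U),\ \Phi(\epsilon_-),\ \Phi(\epsilon_+)\big]+O(t).\tag{11}$$

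It is uniform in $\mathbf k$, $T$ and $L$. For the copper entry only $\epsilon'=0,U$ are needed. The choice $\Phi=f(\Lambda)\mathbf 1[\epsilon\le\Lambda]\le f$ gives $m\ge(1-m)f(\Lambda)-Ct$, so that

$$m\ge\tfrac12-C(t+e^{-\gamma/T}).\tag{12}$$

**Fermi surface.** *For $U<2\Delta_0$,*

$$\boxed{V\le C\,x/T}\tag{13}$$

*The Luttinger sum rule is therefore violated whenever $e^{-c/T}\le x<T/2C$.*

To prove this, take $\gamma\le(2M-U)/4$. Then

$$F(0)+F(U)=\frac1{M-\gamma}-\frac1{U-M+2\gamma}<0 .$$

The values $F(\epsilon_\pm)$ are negative and bounded away from zero. The jump of $F$ at $\Lambda$ lies a fixed distance from $0$, $U$ and $\epsilon_\pm$, so (11) applies. With (12), it gives for small $t_0$ and $T_0$

$$\hat G_{\mathbf k}\le-\kappa\quad\text{for all }\mathbf k .\tag{14}$$

The first term of (7) vanishes, and (10) yields (13).

The condition $U<2\Delta_0$ includes the Mott–Hubbard regime and the charge-transfer regime $\Delta_0<U<2\Delta_0$. It allows $t'=0$, where the doped holes form Zhang–Rice singlets [17]. As $x/T\to0$, the electron Fermi sea fills the zone, as proposed in Ref. [1]. The temperature $2Cx$ above which the sum rule fails tends to zero with the doping. The violation thus persists far below the exchange energy, however strong the magnetic correlations become.

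**Hole pocket.** For a dispersive oxygen band we can also find the position of the Fermi surface. Let $t'>0$, $U>\Delta_0$ and $x\le x_0$. Define

$$(\nu_0,\alpha)=\begin{cases}(0,\ t^2x/T),&U<2\Delta_0,\\ (1,\ t^2/T),&U>2\Delta_0 .\end{cases}$$

*Outside a fraction $C(t^{2/3}+\alpha)$ of the zone,*

$$\nu_{\mathbf k}=\nu_0+\mathbf 1[\epsilon_-(\mathbf k)<\mu].\tag{15}$$

*The pocket $\epsilon_-<\mu$ is centered at $(\pi,\pi)$ and has volume $x/2+O(t+T)$. Hence*

$$V=\nu_0+\frac x2+O(t^{2/3}+T+\alpha).\tag{16}$$

Here $M=\Delta_0$. Take $\gamma$ so small that $M+3\gamma<\min(U,\Delta)$. For $U<2M$ keep the previous condition on $\gamma$, and for $U>2M$ require $M+\gamma<U/2$.

The spectral measure of $p_{\mathbf k\pm}$ has second moment $O(t^2)$ about $\epsilon_\pm$. If $\mu$ exceeded $M+\gamma$, a fixed fraction of the oxygen modes would have occupation at least $\frac12-Ct^2$. By (12), this contradicts $x\le x_0$ for small $x_0$. So $|\mu-M|\le\gamma$, and the oxygen density of states is bounded within $\gamma$ of $\mu$.

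Put $y_\pm=\epsilon_\pm-\mu$. By Chebyshev's inequality, the occupation of $p_{\mathbf k\pm}$ differs from $\mathbf 1[y_\pm<0]$ by at most $\min(1,Ct^2/y_\pm^2)+e^{-|y_\pm|/2T}$. The zone average of this error is $O(t+T)$. The copper entry of (11), with $\Phi=f$, gives $m=\frac12+O(t+T)$. Adding the occupations gives the stated volume of the pocket.

Now choose $0\le\chi\le1$ equal to $1$ on $[\Lambda,M+2\gamma]$ and supported in $[3M/8,M+3\gamma]$. Write $B=\chi(\mathcal L)\xi+\chi(\mathcal L)\zeta$, and repeat the derivation of (5) with $\epsilon_*=0$ for $\xi$ and $\epsilon_*=U$ for $\zeta$. This gives $\Gamma=O(t^2)$. In the same way, $\int\chi^2dA_{\mathbf k,dd}=O(t^2)$ for every $\mathbf k$. There are two cases.

- For $U<2M$, Eq. (2) gives $\overline{\int\chi^2f\,dA_{\mathbf k,dd}}\le Ct^2x$. By (6) and (14), $\operatorname{Re}G_{dd}\le-\kappa/2$ outside a fraction $C\alpha$ of the zone.
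- For $U>2M$, split $g=\chi^2g+(1-\chi^2)g$. The first part contributes $O(t^2/T)$, and (11) applies to the second. Hence $\operatorname{Re}G_{dd}=\frac12[1/\mu-1/(U-\mu)]+O(t+T+\alpha)$. This exceeds a positive constant $\kappa/2$ when $\alpha$ is small. Otherwise the claim is trivial for large $C$.

The self-energy has only a copper entry, so the oxygen block of $\operatorname{Re}G^{-1}$ is $-\operatorname{diag}(y_\pm)$. With $\eta=\pi T$, its Schur complement is

$$\operatorname{Re}\frac1{G_{dd}}+\sum_\pm\frac{|v_\pm|^2\,\eta^2}{y_\pm(y_\pm^2+\eta^2)} .$$

Since $|G_{dd}|\le1/\eta$, the first term has modulus at least $\kappa\eta^2/2$ on the momenta retained above. The second has modulus at most $Ct^2\eta^2/\min|y_\pm|^3$. Unless $|y_-|\le Ct^{2/3}$, the Schur complement therefore has the sign of $\operatorname{Re}G_{dd}$. Counting positive eigenvalues proves (15) and (16).

The Fermi volume thus misses the Luttinger value by half a zone, with a sign that changes at $U=2\Delta_0$. In particular, for $t'>0$ the condition on $U$ in (13) cannot be relaxed to $U>2\Delta_0$. Equation (16) also covers a degenerate metal, with $t^{2/3}+T\ll x$ and $\alpha\ll x$. The physical picture there is the familiar one of a Kondo lattice above its Kondo temperature.

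**Effective mass.** Finally, let $T=0$ and $U<2\Delta_0$. Keep $L$ fixed but arbitrary. Take any $\mu$ at which all ground states of $H-\mu N$ have the same hole number, with $0<x\le1$. There is then no spectral weight at $\epsilon=\mu$. Define

$$a_{\mathbf k}=\operatorname{Tr}\int_{\Lambda<\epsilon<\mu}dA_{\mathbf k},\qquad J_{\mathbf k}=\operatorname{Tr}\int_{\Lambda<\epsilon<\mu}\frac{dA_{\mathbf k}}{\mu-\epsilon},\qquad\omega_{\mathbf k}=\frac{a_{\mathbf k}}{J_{\mathbf k}} .$$

Thus $\omega_{\mathbf k}$ is the harmonic mean of the energies needed to add an electron below the middle of the gap. For $V>0$, let $\omega=\overline{\nu_{\mathbf k}\omega_{\mathbf k}}/V$ be its average over the hole Fermi sea. *Then*

$$\boxed{\overline{a_{\mathbf k}}\le Cx,\qquad V\omega\le Cx}\tag{17}$$

*uniformly in $L$.*

As $T\to0$ at fixed $L$, the last two terms of (2) vanish, and (8) gives $n(\lambda)=n(\mu_0)=1$. So (10) and (14) remain valid, and (10) is the first inequality of (17). Equation (6) is replaced by

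$$\frac1{\mu-\epsilon}\le F(\epsilon)+\frac{1+\mu/\theta}{\mu-\epsilon}\,\mathbf 1[\Lambda<\epsilon<\mu].$$

The argument leading to (7) now gives $\kappa\nu_{\mathbf k}\le(1+\mu/\theta)J_{\mathbf k}$. In particular, $\omega_{\mathbf k}$ is defined wherever $\nu_{\mathbf k}>0$. Multiplying by $\omega_{\mathbf k}$ and averaging proves the second inequality.

If the ground state obeys the sum rule, then $V\ge\frac12$ and $\omega\le2Cx$. Over the hole Fermi sea, the mean low-energy weight and the mean excitation energy must then both be $O(x)$. In a quasiparticle picture this is the Brinkman–Rice behavior [10], $Z\lesssim x$ and $m^*\gtrsim1/x$. If instead $\omega$ stays bounded away from zero as $x\to0$, then $V=O(x)$ and the sum rule fails at $T=0$.

## Conclusions

The filling of the zone at small doping, found in Ref. [1] from a five-site cluster, is a property of the full three-band model for small Cu–O hopping and $U<2\Delta_0$. It occurs at all sufficiently low nonzero temperatures, at the rate (13). The closing at $(\pi,\pi)$ is established, up to the stated errors, in the regime of (15). A large Fermi surface can survive near half filling only below an energy scale of order $x$, where (17) forces it to be heavy. This shows how the finite-temperature violations seen numerically can coexist with ground-state arguments for the sum rule.

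Two questions remain open. We have not decided whether the sum rule holds at $T=0$, and (17) allows both answers. Also, the hoppings $t=1.3$ eV and $t'=0.65$ eV of Ref. [1] lie outside the range of (8), so we make no quantitative claim for the cuprates. Inequalities (2) and (7) do hold for those values. They reduce (13) to two properties that involve no low-energy resolution: a plateau in $n(\mu)$, and the negativity (14) of the coarse-grained Green's function.
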